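\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}
\allowdisplaybreaks
\newcommand{\p}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\vep}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\pto}{\overset{\mathcal P}{\to}}
\newcommand{\sgn}{\operatorname{sgn}}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assum}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\setlist[enumerate]{label=(\alph*)}

\title{Resampling confidence intervals for an unbounded number of change points based on moving sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simultaneous confidence intervals for change points estimated by moving sums are studied when the number of changes may diverge. The bootstrap of Cho and Kirch is shown to be consistent for arbitrary jump sizes and any error distribution with finite variance, and for a diverging number of changes under two growth conditions. One condition is sharp in order and the other up to a logarithmic factor. Outside this range the simultaneous coverage can tend to zero although every change is localised. A permutation variant is proposed which is valid whenever the location errors are uniformly small relative to the bandwidths. It obeys a finite-sample error bound that involves neither moments nor the number of changes. A conservative version is given for serially dependent errors.
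\end{abstract}

\section{Introduction}

Data segmentation is the task of finding how often, and where, the mean of a long sequence of observations shifts. Procedures based on moving sums (MOSUM) solve it consistently even if the number $q_n$ of change points grows with the sample size $n$ (Eichinger and Kirch, 2018; Cho and Kirch, 2022b). Since the location errors do not vanish in general, the estimates call for confidence intervals (CIs), preferably ones that cover all change points at once.

The limit law of a location estimator is a Brownian functional when the jump tends to zero, and depends on the whole error distribution when the jump is fixed. Resampling avoids a choice between these regimes. It was developed for a single change by D\"umbgen (1991), Antoch et al.\ (1995), Antoch and Hu\v{s}kov\'a (1999) and Hu\v{s}kov\'a and Kirch (2008), and for multiple changes in time series by Ng et al.\ (2022). Our starting point is Theorem~3.2 of Cho and Kirch (2022a), hereafter CK. It gives joint consistency of a segmentwise bootstrap for MOSUM estimators when $q_n$ is fixed, the errors have more than two moments, and each jump is either vanishing or fixed, with continuous errors in the latter case.

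Recent limit theorems for more general models also treat the two regimes separately (Cai and Zhou, 2026; Luo et al., 2026). The closest result for $q_n\to\infty$ that we know of is due to Lu et al.\ (2017). They obtain joint CIs from quantiles of Gaussian random walks, for jumps bounded away from zero and spacings of polynomial order in $n$. Confidence sets based on test inversion are given by Frick et al.\ (2014) and Fang et al.\ (2020) in parametric models, and by Hore and Ramdas (2026), whose permutation method is valid in finite samples for a single change.

One would like simultaneous resampling CIs to be valid whenever the changes are consistently detected and localised, whatever their number, their sizes and the error distribution. We show that this is false for the bootstrap of CK and true for a modification of it.
\begin{enumerate}[label=(\roman*)]
\item Theorem~\ref{thm:boot} removes the continuity assumption, the dichotomy of regimes and the extra moments from the theorem of CK, and allows $q_n\to\infty$. For example, with bounded errors, fixed jumps and bandwidths of order $n/q_n$, it covers $q_n=o(\sqrt n/\log n)$.
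\item Theorem~\ref{thm:fail} shows that its growth conditions cannot be substantially weakened. Even with Gaussian errors, the coverage of the uniform bootstrap CIs can tend to zero.
\item Theorem~\ref{thm:perm} shows that resampling without replacement from suitable stretches of the data is valid under consistent localisation alone. The estimators themselves are unchanged.
\end{enumerate}
The proofs use that, near a change, the MOSUM statistic is \emph{exactly} a random walk. This walk appears in CK as an approximation to the squared statistic. For (iii), we also use the averaging over disjoint subsamples of Hoeffding (1963), which underlies the theory of subsampling (Politis and Romano, 1994; Romano and Shaikh, 2012).

Section~\ref{sec:method} describes the procedures and Section~\ref{sec:theory} states the main results. Section~\ref{sec:dep} treats dependent errors and Section~\ref{sec:conc} concludes. All proofs are in the Appendix.

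\section{Resampling confidence intervals for change points}\label{sec:method}

We observe
\begin{equation}\label{eq:model}
X_t=\mu_j+\vep_t,\qquad \theta_j<t\le\theta_{j+1},\quad j=0,\dots,q,
\end{equation}
where $q=q_n\ge1$, $\theta_0=0$ and $\theta_{q+1}=n$. Write $d_j=\mu_j-\mu_{j-1}\neq0$, $s_j=\sgn(d_j)$ and $\delta_j=\min(\theta_j-\theta_{j-1},\theta_{j+1}-\theta_j)$. All of these may depend on $n$. Unless stated otherwise, the errors are i.i.d.\ with a law not depending on $n$, mean zero and variance $0<\sigma^2<\infty$.

\subsection{Estimation based on moving sums}

For deterministic bandwidths $G_j$, let
\[
S_j(k)=\sum_{t=k+1}^{k+G_j}X_t-\sum_{t=k-G_j+1}^{k}X_t .
\]
The oracle estimator $\wt\theta_j$ maximises $|S_j(k)|$ over $\theta_j-G_j<k\le\theta_j+G_j$. Here and below, ties are resolved by taking the smallest maximiser. Put $L_j=\wt\theta_j-\theta_j$ and $L=(L_j)_{j\le q}$. In asymptotic statements we suppose that, for a fixed $\eta>0$,
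\begin{equation}\label{eq:band}
\min_jG_j\to\infty\qquad\text{and}\qquad(2+\eta)G_j\le\delta_j\quad\text{for all }j.
\end{equation}
The estimators available in practice are $\wh\theta_1<\dots<\wh\theta_{\wh q}$, and we set $\wh\theta_0=0$, $\wh\theta_{\wh q+1}=n$. The following two assumptions are those of CK, whose Appendix~B discusses MOSUM procedures that satisfy them.

\begin{assum}\label{as:oracle}
$\p(\wh q=q\text{ and }\wh\theta_j=\wt\theta_j\text{ for all }j)\to1$.
\end{assum}

\begin{assum}\label{as:prec}
For a given $j$, we have $\wh\theta_i-\theta_i=o_P(\delta_i)$ for $|i-j|\le1$, and $d_i^2(\wh\theta_i-\theta_i)=o_P(d_j^2|\theta_j-\theta_i|)$ for $i=j\pm1$. The conditions are void for $i\in\{0,q+1\}$.
\end{assum}

\subsection{Bootstrap methodology}

CK generate $X_t^*$, $\wh\theta_j<t\le\wh\theta_{j+1}$, by drawing with replacement from the observations in that estimated segment. Let $S_j^*$ be computed from $X^*$, and let $L_j^*$ maximise $|S_j^*(\wh\theta_j+\ell)|$ over $-H_j<\ell\le H_j$. Here $H_j=\min(G_j,2\wh\delta_j/3)$, with $\wh\delta_j$ the estimated version of $\delta_j$.

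Let $\wh d_j$ and $\wh\sigma_j^2$ be the difference of the means and the pooled sample variance of the two estimated segments adjacent to $\wh\theta_j$, and put $\wh w_j=\wh d_j^2/\wh\sigma_j^2$. Write $\p^*$ for probability given the data. Let $Q_j$ and $Q$ be the $(1-\alpha)$-quantiles under $\p^*$ of $|L_j^*|$ and $\max_j\wh w_j|L_j^*|$, where $\alpha\in(0,1)$ is fixed. The pointwise and uniform CIs are
\[
\mathcal C_j^{\rm pw}=[\wh\theta_j-Q_j,\wh\theta_j+Q_j],\qquad
\mathcal C_j^{\rm unif}=[\wh\theta_j-Q/\wh w_j,\wh\theta_j+Q/\wh w_j].
\]
We work with exact conditional quantiles and ignore Monte Carlo error.

\subsection{Permutation methodology}\label{sec:perm}

Let $h_j=\lfloor G_j/12\rfloor$ and $\wh s_j=\sgn S_j(\wh\theta_j)$.
\begin{enumerate}[label=\textit{Step \arabic*:},leftmargin=*]
\item For each $j$, form the \emph{resampling pools} $(\wh\theta_j-6h_j,\wh\theta_j-3h_j]$ and $(\wh\theta_j+3h_j,\wh\theta_j+6h_j]$, and the \emph{reference pools} $(\wh\theta_j-9h_j,\wh\theta_j-6h_j]$ and $(\wh\theta_j+6h_j,\wh\theta_j+9h_j]$. Let $Y$ be the array of observations in all reference pools.
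\item Permute the observations in each resampling pool uniformly and independently. For each $j$, cut the left pool into triples $(u_i,u_i',u_i'')$ and the right pool into triples $(v_i,v_i',v_i'')$, $i=1,\dots,h_j$. Define a walk by $Z^\circ(0)=0$ and
\begin{equation}\label{eq:walk}
\begin{aligned}
Z^\circ(i)-Z^\circ(i-1)&=\wh s_j(u_i-2v_i'+v_i),\\
Z^\circ(-i)-Z^\circ(-i+1)&=\wh s_j(2u_i'-u_i''-v_i'').
\end{aligned}
\end{equation}
Let $L_j^\circ$ be its maximiser over $|\ell|\le h_j$.
\item For a real measurable function $\Psi$, let $Q^\circ$ be the $(1-\alpha)$-quantile of $\Psi(Y,L^\circ)$ under $\p^*$. Report the set $\{\vartheta:\Psi(Y,\wh\theta-\vartheta)\le Q^\circ\}$.
\end{enumerate}
The choice $\Psi(y,\ell)=|\ell_j|$ gives a pointwise CI. The choice $\Psi(y,\ell)=\max_jw_j(y)|\ell_j|$, with $w_j(Y)$ any positive estimate of $d_j^2/\sigma^2$ from the reference pools, gives uniform CIs. The pools serve only for calibration, and $\wh\theta$ is still computed from the full sample.

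\section{Theoretical validity}\label{sec:theory}

\subsection{Consistency of the bootstrap}

A \emph{box} is a product of intervals. For $J\subset\{1,\dots,q\}$ let
\[
D_n(J)=\sup_{\text{boxes }R}\big|\p^*\big((L_j^*)_{j\in J}\in R\big)-\p\big((L_j)_{j\in J}\in R\big)\big|,
\qquad D_n=D_n(\{1,\dots,q\}).
\]
Such distances are set to one whenever the resampled quantities are undefined.

\begin{thm}\label{thm:boot}
Let \eqref{eq:model}--\eqref{eq:band} hold.
\begin{enumerate}
\item Let $J$ have bounded size. If Assumption~\ref{as:prec} and $d_j^2G_j\to\infty$ hold for each $j\in J$, then $D_n(J)\pto0$.
\item Let Assumption~\ref{as:oracle} hold and let $K=K_n\ge1$ satisfy $n\p(|\vep_1|>K)\to0$. Call the $j$th change \emph{small} if $|d_j|\le1/(K\log^2n)$ and \emph{large} otherwise, and put $\rho_j=\lceil(d_j^{-2}+K|d_j|^{-1})\log n\rceil$. Then $D_n\pto0$, provided that
\begin{gather}
\min_j\ \min(d_j^2,K^{-2})\,G_j/\log^3n\to\infty,\label{eq:C1}\\
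\sum_{j\text{ large}}\ \rho_j\sum_{1\le i\le q,\ |i-j|\le1}\rho_i/G_i\to0.\label{eq:C2}
\end{gather}
\end{enumerate}
\end{thm}

The errors may be discrete, and the jumps may vanish, converge, oscillate or diverge. The joint statement of CK needs $4G_j<\delta_j$, which \eqref{eq:band} relaxes. If all changes are small, then \eqref{eq:C2} is void. Suppose instead that the jumps are bounded away from zero and $\min_j G_j\asymp n/q_n$. Then (b) covers $q_n=o(\sqrt n/\log n)$ for bounded errors, and $q_n=o(n^{1/2-1/\nu}/\log n)$ if $\E|\vep_1|^\nu<\infty$ for some $\nu>2$.

\begin{cor}\label{cor:cov}
Let Assumption~\ref{as:oracle} hold.
\begin{enumerate}
\item If $D_n(\{j\})\pto0$, then $\liminf\p(\theta_j\in\mathcal C_j^{\rm pw})\ge1-\alpha$.
\item Under the conditions of Theorem~\ref{thm:boot}(b), the uniform CIs widened by any fixed factor $1+\gamma>1$ have asymptotic simultaneous coverage at least $1-\alpha$. If all changes are small, then without widening $\p(\theta_j\in\mathcal C_j^{\rm unif}\text{ for all }j)\to1-\alpha$.
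\end{enumerate}
\end{cor}

\begin{rem}
The pointwise statements of CK assume only $2G_j<\delta_j$, but some slack is needed. Take $q=2$, Gaussian errors, $G_1=G_2=G$, three segments of length $2G+1$, $d_1=G^{-2/5}$, $d_2=1$ and $\wh\theta=\wt\theta$. With probability bounded away from zero, $L_1>G^{4/5}$. Then $S_1^*(\wh\theta_1+G)$ involves at least $G^{4/5}/2$ draws from the third segment and is of at least that order, whereas $\max_{|\ell|\le G/2}|S_1^*(\wh\theta_1+\ell)|$ is of order $G^{3/5}$. Hence $|L_1^*|>G/2$ with conditional probability tending to one, although $L_1=o_P(G)$.
\end{rem}

\subsection{Failure of the bootstrap}

\begin{thm}\label{thm:fail}
Let $G_j=G=\lfloor\sqrt n\rfloor$ for all $j$, and let Assumption~\ref{as:oracle} hold. In (a) and (b), the errors are standard normal and the segments are alternately long and short, the first and last being long. Long segments have mean $0$ and length between $G\log^2n$ and $3G\log^2n$. Short segments have mean $d>0$ and length $3G$.
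\begin{enumerate}
\item If $3Gd^2=\log^{5/4}n$, then $\p(\theta_j\in\mathcal C_j^{\rm unif}\text{ for all }j)\to0$.
\item If $3Gd^2=\log^3n$, then $\p(D_n>c)\to1$ for some $c>0$.
\item Let the errors be $\pm1$ with equal probabilities, let all segments have length between $3G$ and $6G$, and let $d_j=4$ for all $j$. Then $\p(D_n>c)\to1$ for some $c>0$.
\end{enumerate}
\end{thm}

In all three designs $\min_j d_j^2G/\log n\to\infty$, so they lie in the range where the MOSUM procedure is consistent. In (b), condition \eqref{eq:C2} is void and the ratio in \eqref{eq:C1} is constant, so the order $\log^3n$ is sharp. In (c), condition \eqref{eq:C1} holds and the sum in \eqref{eq:C2} is $O(\log^2n)$.

The mechanism in (a) is that noise which displaces $\wh\theta_j$ also inflates $\wh d_j$, and so shortens the very interval that needs to be long. The effect on the length is small, but the maximum of many location errors is concentrated enough for it to destroy the coverage.

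\subsection{Validity of the permutation procedure}

The next result is non-asymptotic. It does not use the additive structure of \eqref{eq:model}, so the shape of the distribution may differ between segments. The $s_j\in\{\pm1\}$ may then be any fixed signs.

\begin{thm}\label{thm:perm}
Let the $X_t$ be independent, and identically distributed within each true segment. Let $B\ge1$ be an integer and $m_j=\lfloor h_j/B\rfloor$. Suppose that $G_j\ge12$ and $2(G_j+m_j)\le\delta_j$ for all $j$. Put
\begin{gather*}
p=1-\p\big(\wh q=q,\text{ and }\wh\theta_j=\wt\theta_j,\ |L_j|\le m_j,\ \wh s_j=s_j\text{ for all }j\big),\\
e=\sqrt{\pi/(2B)}+4p .
\end{gather*}
Then, for every $\Psi$ and with $F_y(x)=\p(\Psi(y,L)\le x)$,
\begin{gather}
\E\sup_x\big|\p^*(\Psi(Y,L^\circ)\le x)-F_Y(x)\big|\le e,\label{eq:permdist}\\
\p\big(\Psi(Y,\wh\theta-\theta)\le Q^\circ\big)\ge1-\alpha-e,\qquad
\p\big(\Psi(Y,\wh\theta-\theta)<Q^\circ\big)\le1-\alpha+e.\label{eq:permcov}
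\end{gather}
In particular, $B=B_n$ can be chosen so that $e\to0$ whenever \eqref{eq:band} and Assumption~\ref{as:oracle} hold and
\begin{equation}\label{eq:loc}
\max_j|L_j|/G_j\pto0,\qquad\p(\wh s_j=s_j\text{ for all }j)\to1.
\end{equation}
\end{thm}

The procedure does not depend on $B$, which enters only the bound. By \eqref{eq:permcov}, the level is asymptotically exact up to the atom at the quantile, which is unavoidable for integer-valued errors $L_j$. The first part of \eqref{eq:loc} is necessary for intervals about $\wh\theta_j$ of radii $o(G_j)$ to reach every confidence level.

To verify \eqref{eq:loc} under \eqref{eq:model}, let $\Xi_j$ be the largest absolute sum of the errors over a subinterval of $(\theta_j-2G_j,\theta_j+2G_j]$. By Lemma~\ref{lem:walk} it suffices that
\begin{equation}\label{eq:Xi}
\max_j\Xi_j/(|d_j|G_j)\pto0.
\end{equation}
Standard maximal inequalities give \eqref{eq:Xi} in each of the following cases.
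\begin{itemize}
\item The errors are sub-Gaussian and $\min_jd_j^2G_j/\log(2q)\to\infty$. This covers all designs of Theorem~\ref{thm:fail}.
\item $\E|\vep_1|^\nu<\infty$ for some $\nu>2$, $\min_jd_j^2G_j/\log(2q)\to\infty$ and $\sum_jG_j^{1-\nu}|d_j|^{-\nu}\to0$ (Fuk--Nagaev). The last condition is automatic if $\min_jG_j\ge n^{2/\nu}$.
\item The variance is finite and $\sum_j(d_j^2G_j)^{-1}\to0$ (Kolmogorov).
\end{itemize}
By the strong law, a finite mean is enough if $q$ is bounded and the jumps are bounded away from zero.

\section{Extension to dependent errors}\label{sec:dep}

Section~4.2 of CK explains why a standard block bootstrap cannot be expected to handle fixed changes. We give a conservative method for any number of changes of any size. It takes the noise from an unbroken stretch of data and adds a slightly deflated drift.

Fix $\gamma\in(0,1/2)$. In this section put $h_j=\lfloor G_j/16\rfloor$ and $\check d_j=S_j(\wh\theta_j)/G_j$. Draw $U_j$ independently and uniformly from $\{1,\dots,h_j\}$, and set $c_j=\wh\theta_j+7h_j+U_j$. Let $S_j'$ be the moving sum statistic with bandwidth $4h_j$, and let $L_j^\dagger$ maximise
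\[
\wh s_j\{S_j'(c_j+\ell)-S_j'(c_j)\}-(1-\gamma)|\check d_j||\ell|,\qquad|\ell|\le h_j.
\]
Let $Q^\dagger$ be the $(1-\alpha)$-quantile of $\max_j\check d_j^2|L_j^\dagger|$ under $\p^*$. Let $Q_n(a,u)$ be the $u$-quantile of $\max_jd_j^2|L_j|$ when $L$ is computed in the model with jumps $ad_j$.

\begin{thm}\label{thm:dep}
Let the errors in \eqref{eq:model} be strictly stationary, with $\beta$-mixing coefficients satisfying $\sum_j\beta(\lceil\kappa G_j\rceil)\to0$ for every $\kappa>0$. Let \eqref{eq:band}, \eqref{eq:Xi} and Assumption~\ref{as:oracle} hold. For every sufficiently small $\epsilon>0$, with probability tending to one,
\[
(1-\epsilon)\,Q_n(1,1-\alpha-\epsilon)\le Q^\dagger\le(1+\epsilon)\,Q_n(1-2\gamma,1-\alpha+\epsilon).
\]
Consequently, $\liminf\p\big(|\wh\theta_j-\theta_j|\le(1+\gamma)Q^\dagger/\check d_j^2\text{ for all }j\big)\ge1-\alpha$.
\end{thm}

\section{Conclusions}\label{sec:conc}

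The segmentwise bootstrap is consistent well beyond a fixed number of changes, but not throughout the range in which the changes can be localised. The permutation procedure covers that whole range without distributional assumptions.

Some questions remain. The order $\log^3n$ is sharp for consistency over boxes, but for the coverage of $\mathcal C_j^{\rm unif}$ itself we only place the threshold between $\log^{5/4}n$ and $\log^3n$. We do not claim that the dependence on $K$ in Theorem~\ref{thm:boot} is optimal. Under serial dependence our intervals are conservative rather than exact. As in CK, the bandwidths are deterministic, and we have not studied numerical performance.

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=1pt}
\item Antoch, J. and Hu\v{s}kov\'a, M. (1999). Estimators of changes. In \emph{Asymptotics, Nonparametrics, and Time Series}. Dekker.
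\item Antoch, J., Hu\v{s}kov\'a, M. and Veraverbeke, N. (1995). Change-point problem and bootstrap. \emph{J. Nonparametr. Stat.} 5.
\item Bickel, P. J. and Freedman, D. A. (1981). Some asymptotic theory for the bootstrap. \emph{Ann. Statist.} 9.
\item Cai, L. and Zhou, Z. (2026). Recursive multiple change point detection of nonstationary time series: instability tests, estimation and confidence intervals. arXiv:2608.13352.
\item Cho, H. and Kirch, C. (2022a). Bootstrap confidence intervals for multiple change points based on moving sum procedures. \emph{Comput. Statist. Data Anal.} 175. Numbering follows arXiv:2106.12844.
\item Cho, H. and Kirch, C. (2022b). Two-stage data segmentation permitting multiscale change points, heavy tails and dependence. \emph{Ann. Inst. Statist. Math.} 74.
\item D\"umbgen, L. (1991). The asymptotic behavior of some nonparametric change-point estimators. \emph{Ann. Statist.} 19.
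\item Eichinger, B. and Kirch, C. (2018). A MOSUM procedure for the estimation of multiple random change points. \emph{Bernoulli} 24.
\item Fang, X., Li, J. and Siegmund, D. (2020). Segmentation and estimation of change-point models: false positive control and confidence regions. \emph{Ann. Statist.} 48.
\item Frick, K., Munk, A. and Sieling, H. (2014). Multiscale change point inference. \emph{J. R. Stat. Soc. B} 76.
\item Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58.
\item Hore, R. and Ramdas, A. (2026). Conformal changepoint localization. arXiv:2602.06267.
\item Hu\v{s}kov\'a, M. and Kirch, C. (2008). Bootstrapping confidence intervals for the change-point of time series. \emph{J. Time Series Anal.} 29.
\item Lu, Z., Banerjee, M. and Michailidis, G. (2017). Intelligent sampling and inference for multiple change points in extremely long data sequences. arXiv:1710.07420.
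\item Luo, X., Xu, C., Xu, H., Madrid Padilla, C. M. and Wang, D. (2026). Optimal detection of general moment changes: simultaneous mean and covariance change detection and beyond. arXiv:2609.36594.
\item Massart, P. (1990). The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality. \emph{Ann. Probab.} 18.
\item Ng, W. L., Pan, S. and Yau, C. Y. (2022). Bootstrap inference for multiple change-points in time series. \emph{Econometric Theory} 38.
\item Politis, D. N. and Romano, J. P. (1994). Large sample confidence regions based on subsamples under minimal assumptions. \emph{Ann. Statist.} 22.
\item Romano, J. P. and Shaikh, A. M. (2012). On the uniform asymptotic validity of subsampling and the bootstrap. \emph{Ann. Statist.} 40.
\item Sakhanenko, A. I. (1984). Rate of convergence in the invariance principle for variables with exponential moments that are not identically distributed (in Russian). \emph{Trudy Inst. Mat. (Novosibirsk)} 3.
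\item Yao, Y.-C. (1987). Approximating the distribution of the maximum likelihood estimate of the change-point in a sequence of independent random variables. \emph{Ann. Statist.} 15.
\item Yu, B. (1994). Rates of convergence for empirical processes of stationary mixing sequences. \emph{Ann. Probab.} 22.
\end{list}}

\appendix
\section{Proofs}

Throughout, $\lambda=\log n$. The positive constants $c,C$ do not depend on $n$ or $j$ and may change from line to line.

\subsection{Auxiliary lemmas}

Fix $j$ and drop it from the notation. Put $Z(\ell)=s\{S(\theta+\ell)-S(\theta)\}$ and let $\Lambda(m)$ be the maximiser of $Z$ over $|\ell|\le m$. We have
\begin{equation}\label{eq:incr}
S(k)-S(k-1)=X_{k-G}-2X_k+X_{k+G}.
\end{equation}
For $m\le G/2$, the restriction of $Z$ to $[-m,m]$ therefore depends only on the three \emph{windows} $(\theta+aG-m,\theta+aG+m]$, $a\in\{-1,0,1\}$, and each observation in them enters exactly one step. For independent data, this restriction is the walk \eqref{eq:walk} with sign $s$, built from $3m$ independent observations from each adjacent segment. Let $\Lambda^*(m)$ be the maximiser of the same walk built from draws with replacement from the two estimated segments.

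Call an interval \emph{anchored} if it has length at most $G$ and an endpoint at $\theta-G$, $\theta$ or $\theta+G$. Under \eqref{eq:model} and for $|\ell|\le G$, \eqref{eq:incr} shows that $Z(\ell)+|d||\ell|$ is a combination, with coefficients $\pm(1,-2,1)$, of three sums of errors over anchored intervals of length $|\ell|$.

\begin{lem}\label{lem:walk}
\begin{enumerate}
\item If $sS(\wt\theta)>0$ and $|L|\le m<G$, then $L=\Lambda(m)$.
\item Let \eqref{eq:model} hold and $1\le m\le G/2$. If $|\sum_{t\in I}\vep_t|<|d|\max(|I|,m)/8$ for all anchored $I$, then $sS(\wt\theta)>0$ and $|L|<m$. For independent centred errors with variances at most $v^2$, this hypothesis fails with probability at most $Cv^2/(d^2m)$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), $\max sS=\max|S|$. So every maximiser of $sS$ maximises $|S|$, and $\wt\theta$ is the smallest of them. In (b), $sS(\theta)>3|d|G/4$ and $Z(\ell)>-3|d|G/2$. Hence $sS(\theta+\ell)>-sS(\theta)$ for all $|\ell|\le G$, and $|S|$ is maximal only where $sS>0$. Moreover $Z(\ell)<-|d||\ell|/2$ for $|\ell|\ge m$. The probability bound is the H\'ajek--R\'enyi inequality, since $\sum_{k\ge1}\max(k,m)^{-2}\le2/m$.
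\end{proof}

A law on $\mathbb Z$ with distribution function $F'$ is called \emph{$(\kappa,\epsilon)$-close} to one with distribution function $F$ if
\[
|F'(x)-F(x)|\le\kappa\min\{F(x),1-F(x)\}+\epsilon\qquad\text{for all }x\in\mathbb Z.
\]

\begin{lem}\label{lem:prod}
If $P_j'$ is $(\kappa,\epsilon_j)$-close to $P_j$ for each $j$, with $\kappa\le1/2$, then the product laws differ by at most $2\kappa+2\sum_j\epsilon_j$ on every box.
\end{lem}

\begin{proof}
Let $a_j$ and $a_j'$ be the probabilities of the complement of the $j$th side of the box. Then $|a_j'-a_j|\le\kappa a_j+2\epsilon_j$. Moving each $a_j'$ towards $a_j$, at a total cost of at most $2\sum_j\epsilon_j$, we may assume $|a_j'-a_j|\le\kappa a_j$. Telescoping then gives
\[
\Big|\prod_j(1-a_j')-\prod_j(1-a_j)\Big|\le\kappa\sum_ja_j\prod_{i<j}(1-a_i/2)\le2\kappa.\qedhere
\]
\end{proof}

For $d>0$, let $\tau_d$ be the maximiser of $W_d(u)=\sqrt6\,\sigma W(u)-d|u|$, where $W$ is a two-sided Wiener process. Ville's inequality for the martingale $\exp\{dW_d(u)/(6\sigma^2)\}$ (a supermartingale on $u\ge0$) gives
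\begin{equation}\label{eq:tail}
\p(|\tau_d|>u)\le2\exp\{-d^2u/(12\sigma^2)\}.
\end{equation}
The variable $2d^2\tau_d/(3\sigma^2)$ has density $\frac32e^{|t|}\Phi(-\frac32\sqrt{|t|})-\frac12\Phi(-\frac12\sqrt{|t|})$ (Yao, 1987). By the expansion of Mills' ratio, $\psi(y)=\p(d^2\tau_d/\sigma^2>y)$ has a bounded hazard rate on $[0,\infty)$, and
\begin{equation}\label{eq:psi}
\psi(y)\sim cy^{-3/2}e^{-y/12}\qquad(y\to\infty).
\end{equation}

\begin{lem}\label{lem:bm}
Let $\kappa\le1$. Suppose that a random function $Z$ on $\{-m,\dots,m\}$ can be coupled with $W_d$ so that, with probability at least $1-\epsilon$, we have $|\tau_d|\le m$ and $|Z(\ell)-W_d(u)|\le\kappa\sigma^2/d$ whenever $|u|\le m$ and $|\ell-u|<1$. Then the law of the maximiser $\Lambda$ of $Z$ is $(2\kappa,\epsilon)$-close to that of $\lceil\tau_d\rceil$.
\end{lem}

\begin{proof}
For an integer $x$, let $V=\sup_{u\ge x}W_d(u)-\sup_{u\le x}W_d(u)$ and $b=2\kappa\sigma^2/d$. On the coupling event, $V>b$ implies $\Lambda>x$ and $V<-b$ implies $\Lambda\le x$. Thus $|\p(\Lambda>x)-\p(\tau_d>x)|\le\p(|V|\le b)+\epsilon$.

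For $x\ge0$, write $V=V_1-V_2$, where $V_1=\sup_{u\ge x}W_d(u)-W_d(x)$. Then $V_1$ is exponential with rate $r=d/(3\sigma^2)$ and independent of $V_2\ge0$. Hence
\[
\p(|V|\le b)\le\E\big[e^{-r(V_2-b)}-e^{-r(V_2+b)}\big]=2\sinh(2\kappa/3)\,\p(\tau_d>x)\le2\kappa\,\p(\tau_d>x).
\]
Here $\p(\tau_d>x)\le1/2$ is the smaller tail. The case $x<0$ follows by symmetry.
\end{proof}

\begin{lem}\label{lem:copies}
Let $\xi_1,\dots,\xi_B$ be i.i.d.\ with distribution function $F$. Suppose that, given a $\sigma$-field $\mathcal F$, they all have the same conditional distribution function $\wh F$. Then
\[
\E\{\wh F(x)-F(x)\}^2\le F(x)\{1-F(x)\}/B,\qquad \E\sup_x|\wh F(x)-F(x)|\le\sqrt{\pi/(2B)}.
\]
\end{lem}

\begin{proof}
$\wh F$ is the conditional expectation of the empirical distribution function $F_B$ of the $\xi_b$. Apply Jensen's inequality and, for the second claim, integrate the bound $\p(\sup|F_B-F|>t)\le2e^{-2Bt^2}$ (Massart, 1990).
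\end{proof}

\begin{lem}\label{lem:disc}
Let $1\le m\le G/3$ and $0<\kappa\le1$. For each of the two segments adjacent to $\theta$, divide the size of its symmetric difference with the estimated segment by its length, and let $r$ be the sum of these two ratios. Then the conditional law of $\Lambda^*(m)$ is $(\kappa,3mr+\epsilon')$-close to the law of $\Lambda(m)$, where $\epsilon'\ge0$ and $\E\epsilon'\le Cm^2/(\kappa G)$.
\end{lem}

\begin{proof}
The $6m$ draws can be coupled with draws with replacement from the true segments, with failure probability at most $3mr$. These can be coupled with draws without replacement, with failure probability at most $9m^2/G$. Let $\wh F$ be the conditional distribution function of the maximiser under the last scheme, and $F$ that of $\Lambda(m)$.

Random permutations of the two true segments provide $B\ge G/(3m)$ disjoint samples, so Lemma~\ref{lem:copies} applies. Put $f=\min(F,1-F)$. Where $f(x)=0$, we have $\wh F(x)=F(x)$ almost surely. At the remaining points, of which there are at most $2m$,
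\[
|\wh F(x)-F(x)|\le\kappa f(x)+\frac{\{\wh F(x)-F(x)\}^2}{4\kappa f(x)}.
\]
The sum of the last terms over $x$ has expectation at most $m/(2\kappa B)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:boot}}

In both parts we choose $m_j=o(G_j)$ and write $\Lambda_j=\Lambda_j(m_j)$, $\Lambda_j^*=\Lambda_j^*(m_j)$. The relevant estimated segment lengths will be $1+o_P(1)$ times the true ones, uniformly. By \eqref{eq:band}, the following then hold with probability tending to one: $H_j=G_j$; the bootstrap mean has a single jump, of size $\wh d_j$, in $(\wh\theta_j-2G_j,\wh\theta_j+2G_j]$; and the windows for different $j$ are disjoint, both in the data and in the bootstrap sample. So Lemma~\ref{lem:walk} applies in both worlds, the $\Lambda_j$ are independent, and the $\Lambda_j^*$ are conditionally independent.

On an estimated segment $\wh I=(\wh\theta_j,\wh\theta_{j+1}]$ we write $X_t=\mu_j+\vep_t+b_t$, where $b_t\ne0$ only for misallocated observations. We let $N=\theta_{j+1}-\theta_j$.

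\begin{proof}[Proof of (a)]
Passing to subsequences, assume for each $j\in J$ that $d_j\to0$ or $\inf_n|d_j|>0$. Let $m_j=\lceil M/\min(d_j^2,1)\rceil$ for a constant $M\ge1$.

By Assumption~\ref{as:prec}, $\wh I$ differs from the true segment in $o_P(N)$ points and $\sum b_t^2=o_P(d_j^2N)$. Hence $\sum|b_t|=o_P(|d_j|N)$ by the Cauchy--Schwarz inequality. Kolmogorov's inequality gives $\sum_{\wh I}\vep_t=O_P(\sqrt N)=o_P(|d_j|N)$. By the law of large numbers, the empirical law of the $\vep_t$ on $\wh I$ converges in probability to the error law, together with its second moment. The same holds on the left of $\wh\theta_j$. Therefore $\wh d_j/d_j\pto1$, and the bootstrap errors $X_t^*-\E^*X_t^*$ have variance at most $2\sigma^2+o_P(1+d_j^2)$. Lemma~\ref{lem:walk} yields
\[
\p(L_j\ne\Lambda_j)\le C/M,\qquad\p^*(L_j^*\ne\Lambda_j^*)\le C/M+o_P(1).
\]

If $\inf|d_j|>0$, then $m_j$ is bounded. By Lemma~\ref{lem:disc}, the Kolmogorov distance between the laws of $\Lambda_j^*$ and $\Lambda_j$ is $o_P(1)$.

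If $d_j\to0$, Donsker's theorem and Skorokhod's representation couple $Z_j$ with $W_{|d_j|}$ on $[-m_j,m_j]$ with error $o_P(1/|d_j|)$. Since now $\sum b_t^2=o_P(N)$, the law of the bootstrap errors converges in probability to the error law in the Wasserstein-2 distance. As in Bickel and Freedman (1981), couple each bootstrap error optimally with a true error. By Kolmogorov's inequality, the two walks then differ by at most $o_P(\sqrt{m_j})+m_j|\wh d_j-d_j|=o_P(1/|d_j|)$. By Lemma~\ref{lem:bm} and \eqref{eq:tail}, the laws of $\Lambda_j$ and $\Lambda_j^*$ are both within Kolmogorov distance $2e^{-M/(12\sigma^2)}+o_P(1)$ of that of $\lceil\tau_{|d_j|}\rceil$.

Apply Lemma~\ref{lem:prod} and let $M\to\infty$.
\end{proof}

\begin{proof}[Proof of (b)]
We may take $\wh\theta=\wt\theta$. Conditioning on $\max_t|\vep_t|\le K$ changes the law of the data by $o(1)$ in total variation and leaves the errors i.i.d. After absorbing their mean into the signal, we may thus assume that they are centred and bounded by $2K$. Their variance, still denoted by $\sigma^2$, converges to the original one. Put
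\[
\Delta=\min_j\min(d_j^2,K^{-2})G_j,\qquad m_j=C_0\rho_j,
\]
with $C_0$ a large integer. Then $m_j/G_j\le C\lambda/\Delta$. Step~1 uses only that $\Delta/\lambda\to\infty$.

\emph{Step 1: localisation in both worlds.} By Bernstein's inequality, with probability at least $1-1/n$, all intervals $I$ satisfy
\begin{equation}\label{eq:bern}
\Big|\sum_{I}\vep_t\Big|+\frac1K\Big|\sum_I(\vep_t^2-\sigma^2)\Big|\le C\big(\sqrt{|I|\lambda}+K\lambda\big).
\end{equation}
We work on this event. Lemma~\ref{lem:walk} gives $L_j=\Lambda_j$ for all $j$. If $|d_j|>8K$, all steps of $Z_j$ away from the origin are negative, so $L_j=0$. Otherwise,
\[
|d_jL_j|\le|d_j|m_j\le C\lambda(|d_j|^{-1}+K)\le C\lambda\sqrt{G_j/\Delta}.
\]
On every estimated segment we therefore have $|b_t|\le8K$ and $\sum|b_t|\le C\sqrt{\lambda N}$. Together with \eqref{eq:bern}, this shows that its empirical mean $\wh\mu_j$ and variance $\wh v_j^2$ satisfy
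\begin{equation}\label{eq:mom}
|\wh\mu_j-\mu_j|\le C\sqrt{\lambda/N},\qquad|\wh v_j^2-\sigma^2|\le CK\sqrt{\lambda/N}.
\end{equation}
In particular, $|\wh d_j/d_j-1|$, $|\wh v_j^2-\sigma^2|$ and $|\wh\sigma_j^2-\sigma^2|$ are at most $C\sqrt{\lambda/\Delta}$.

For large $n$, the bootstrap errors are bounded by $20K$ and have variance at most $2\sigma^2$, whatever the value of $C_0$. Bernstein's inequality and Lemma~\ref{lem:walk} thus give $\p^*(L_j^*=\Lambda_j^*\text{ for all }j)\ge1-1/n$.

\emph{Step 2: small changes.} We use the following theorem of Sakhanenko (1984). Independent centred variables $\xi_i$ with $a\E|\xi_i|^3e^{a|\xi_i|}\le\E\xi_i^2$ can be coupled with independent centred Gaussian variables $\xi_i'$ of the same variances so that, for an absolute constant $c$,
\[
\E\exp\Big\{ca\max_k\Big|\sum_{i\le k}(\xi_i-\xi_i')\Big|\Big\}\le1+a\Big(\sum_i\E\xi_i^2\Big)^{1/2}.
\]
If $|\xi_i|\le b$, we can take $a=1/(2b)$. For at most $n$ summands the coupling error is then at most $Cb\lambda$ with probability at least $1-n^{-2}$.

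Apply this to both halves of the bootstrap walk. Its centred steps are bounded by $CK$. Their standard deviation is $\sqrt6\,\sigma+O(\sqrt{\lambda/\Delta})$ and the drift is $-|\wh d_j|$. For a small change, $m_j\le C\lambda/d_j^2$. With probability $1-O(n^{-2})$, we have $|\tau_{|d_j|}|\le m_j$ and $\sup_{|u|\le m_j}|W(u)|\le C\sqrt{m_j\lambda}$, and $W$ oscillates by at most $C\sqrt\lambda$ on unit intervals in $[-m_j,m_j]$. The distance from $W_{|d_j|}$ in Lemma~\ref{lem:bm} is then at most
\begin{equation}\label{eq:couple}
CK\lambda+C\sqrt{\lambda/\Delta}\,\big(\sqrt{m_j\lambda}+m_j|d_j|\big)\le C\big(\lambda^{-1}+\lambda^{3/2}\Delta^{-1/2}\big)/|d_j|.
\end{equation}
By \eqref{eq:C1}, this is $o(1/|d_j|)$ uniformly in $j$. The same argument applies to the true walk. So the laws of $\Lambda_j$ and $\Lambda_j^*$ are both $(o(1),O(n^{-2}))$-close to that of $\lceil\tau_{|d_j|}\rceil$.

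\emph{Step 3: large changes.} Fix $\kappa\in(0,1/2]$. By Lemma~\ref{lem:disc}, the law of $\Lambda_j^*$ is $(\kappa,\epsilon_j)$-close to that of $\Lambda_j$, where
\[
\epsilon_j\le C\rho_j\sum_{|i-j|\le1}\rho_i/G_i+\epsilon_j',\qquad\E\epsilon_j'\le C\rho_j^2/(\kappa G_j).
\]
By \eqref{eq:C2}, the sum of the $\epsilon_j$ over the large changes is $o_P(1)$.

Finally, take as reference the product law whose factors are the law of $\lceil\tau_{|d_j|}\rceil$ for small changes and the law of $\Lambda_j$ for large ones. Comparing both worlds with it by Lemma~\ref{lem:prod} gives $D_n\le2\kappa+o_P(1)$, and $\kappa$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cov}]
If $D_n(\{j\})\le\epsilon$, then $Q_j$ is at least the $(1-\alpha-\epsilon)$-quantile of $|L_j|$. This gives (a).

For (b), put $w_j=d_j^2/\sigma^2$. The sets $\{\ell:\max_jw_j|\ell_j|\le x\}$ are boxes, and Step~1 gives $\max_j|\wh w_j/w_j-1|=o_P(1/\lambda)$. So, with probability tending to one, $Q$ is at least $1-\epsilon$ times the $(1-\alpha-\epsilon)$-quantile of $\max_jw_j|L_j|$. This proves the first claim.

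Suppose all changes are small. The variable $T=\max_jw_j|\tau_{|d_j|}|$, with independent $\tau$'s, is the maximum of $q$ i.i.d.\ variables with a bounded hazard rate. Its density is therefore bounded uniformly in $q$, and $T=O_P(\lambda)$ by \eqref{eq:tail}. Rounding the $\tau$'s changes $T$ by $o(1)$. By Step~2, the laws of $\max_jw_j|L_j|$ and $\max_jw_j|L_j^*|$ both approach that of $T$ in Kolmogorov distance. Replacing $w_j$ by $\wh w_j$ changes these maxima by $o_P(1)$, and the second claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fail}}

We may take $\wh\theta=\wt\theta$. In (a) and (b), put $A=3Gd^2$ and $K=2\sqrt\lambda$. Then $\log q\sim\lambda/2$, all changes are small, and $\Delta=A/3$, so Step~1 above applies. By \eqref{eq:mom}, with probability tending to one, the following hold uniformly:
\begin{itemize}
\item $|L_j|\le C\lambda/d^2$ and $\wh d_j/d_j\to1$;
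\item all estimated variances are $1+O(n^{-1/5})$;
\item the means of the estimated long segments are $O(d/\sqrt{\lambda A})$.
\end{itemize}
Repeat Step~2, comparing the bootstrap walk with $W_{|\wh d_j|}$. There is now no drift error, and the bound \eqref{eq:couple} becomes $C(K\lambda+n^{-1/5}\lambda/d)=o(1/d)$. Hence
\begin{equation}\label{eq:close}
\text{the laws of $\Lambda_j^*$ and $\Lambda_j$ are $(o(1),O(n^{-2}))$-close to those of $\lceil\tau_{|\wh d_j|}\rceil$ and $\lceil\tau_d\rceil$.}
\end{equation}

\begin{proof}[Proof of (a)]
By \eqref{eq:close} and \eqref{eq:tail}, $\p^*(\wh d_j^2|\Lambda_j^*|>y)\le Ce^{-y/12}+O(n^{-2})$. A union bound gives $Q\le12\log q+O(1)$ with probability tending to one. Put
\[
\zeta=\frac{12\log q}{A}\asymp\lambda^{-1/4},\qquad x=\Big\lfloor\frac{12(1-\zeta/4)\log q}{d^2}\Big\rfloor,
\]
so that $x\sim3G\zeta$. For the rest of this proof, $\Lambda_j$ denotes $\Lambda_j(\lfloor G/4\rfloor)$. These also equal the $L_j$ with probability tending to one.

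For a short segment $(\theta_j,\theta_{j+1}]$, let $E_j$ be the event that $\Lambda_j\ge(1-\zeta/100)x$ and that the average of $X_t$ over $(\theta_j+\Lambda_j,\theta_{j+1}+\Lambda_{j+1}]$ is at least $d(1+\zeta/7)$. On $E_j$ and the event described above,
\[
\wh w_j|L_j|\ge12\log q\,\big\{1+\big(\tfrac27-\tfrac14-\tfrac1{100}\big)\zeta+o(\zeta)\big\}>Q,
\]
because $\zeta\log q\to\infty$. The $q/2$ events $E_j$ depend on disjoint sets of errors and have equal probabilities. So it suffices to show that $q\p(E_j)\to\infty$.

Let $\p_g$ be the law under which the errors have mean vector $g$, where
\[
(g_{\theta_j-G+i},\,g_{\theta_j+i},\,g_{\theta_j+G+i})=(1,-2,1)\,(1+\zeta/10)\,d/6,\qquad1\le i\le x,
\]
and $g$ vanishes elsewhere. Then
\[
\|g\|^2/2=xd^2(1+\zeta/10)^2/12\le\{1-\zeta/20+O(\zeta^2)\}\log q.
\]
Under $\p_g$, the mean of $Z_j$ has slope $d$ on the left of $0$, slope $\zeta d/10$ on $[0,x]$, and slope $-d$ beyond $x$. The H\'ajek--R\'enyi inequality gives $\Lambda_j-x=O_P((\zeta d)^{-2})=o_P(\zeta x)$. The windows of $\theta_{j+1}$ are not affected by $g$, so $\Lambda_{j+1}=O_P(d^{-2})$.

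Consider the sum of $X_t-d$ over $(\theta_j+\Lambda_j,\theta_{j+1}+\Lambda_{j+1}]$. The third block of $g$ contributes $(1+o(1))xd/6$, and the second block $o_P(xd)$. Misallocation at the right end contributes $O_P(1/d)$, and the centred noise $O_P(\sqrt G)=O_P(\lambda^{5/8}/d)$. Since $xd\asymp\lambda/d$, the average of $X_t$ equals $d\{1+\zeta/6+o_P(\zeta)\}$. Thus $\p_g(E_j)\to1$.

We have $d\p/d\p_g=\exp\{-\|g\|^2/2-\langle g,\vep-g\rangle\}$ and $\p_g(\langle g,\vep-g\rangle\le\|g\|)=\Phi(1)>3/4$. For large $n$ it follows that
\[
q\p(E_j)\ge\tfrac12\,q\exp(-\|g\|^2/2-\|g\|)\ge\exp(c\lambda^{3/4}-C\lambda^{1/2})\to\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of (b)]
Let $k=\lceil\sqrt q\rceil$ and choose an integer $x$ with $k\psi(d^2x)\to1$. By \eqref{eq:psi}, $d^2x\sim3\lambda$.

The averages of the errors over the short segments are independent $N(0,d^2/A)$ variables. Each exceeds $d\sqrt{\log q/(2A)}\sim d/(2\lambda)$ with probability $q^{-1/4+o(1)}$. So, with probability tending to one, at least $k$ of them do. Let $J$ index the left endpoints of $k$ such segments.

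By \eqref{eq:bern} and $|L_j|\le C\lambda/d^2$, replacing a short segment by its estimate changes its sample mean by $O(\lambda/(dG))=O(d/\lambda^2)$. The long segments have estimated means $O(d/\lambda^2)$ too. For $j\in J$ and large $n$, we thus have $\wh d_j\ge d\{1+1/(3\lambda)\}$ and $\wh d_j^2x\ge d^2x+1$.

Consider the box $\{\ell:\ell_j\le x\text{ for }j\in J\}$. By \eqref{eq:close} and \eqref{eq:psi}, its probability under the law of $L$ tends to $e^{-1}$, uniformly over sets $J$ of size $k$. Its bootstrap probability is at least $\exp(-e^{-1/12})-o(1)$, which is strictly larger.
\end{proof}

\begin{proof}[Proof of (c)]
Step~1 applies with $K=1$ and $m_j\asymp\lambda$. All steps of $Z_j$ away from the origin are non-positive, so $\Lambda_j\le0$ and $\p(L_j\le0\text{ for all }j)\to1$. Moreover, $\Lambda_j=-1$ exactly when the first left step is zero and the second is negative. This has probability $7/64$, independently over $j$, so with probability tending to one it happens for at least $q/10$ indices.

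For such an index, $X_{\theta_j}=\mu_{j-1}+1=\mu_j-3$ is allocated to the right segment. The first right step $u_1-2v_1'+v_1$ of the bootstrap walk equals $4$ if $v_1'$ is this observation, $u_1=\mu_{j-1}+1$ and $v_1=\mu_j+1$. By \eqref{eq:bern}, this has conditional probability at least $c/G$. Independently, the left half of the walk is non-positive unless it uses a misallocated observation, which has conditional probability $O(\lambda^2/G)$. Hence $\p^*(\Lambda_j^*>0)\ge c/G$, and
\[
\p^*(L_j^*\le0\text{ for all }j)\le\exp(-cq/G)+1/n.
\]
Since $q\asymp G$, the claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:perm}}

Let $\Lambda=(\Lambda_j(m_j))_{j\le q}$. Consider the \emph{ideal} procedure in which $\wh\theta_j$ is replaced by $\theta_j+\Lambda_j$ and $\wh s_j$ by $s_j$. By Lemma~\ref{lem:walk}(a), on the event of probability $1-p$ in the theorem we have $L=\Lambda$, and the ideal and actual procedures coincide. Until the last step we consider the ideal one.

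\emph{Independence.} Since $|\Lambda_j|\le m_j\le h_j$, the pools of the $j$th change lie in $(\theta_j-10h_j,\theta_j-2h_j]$ and $(\theta_j+2h_j,\theta_j+10h_j]$. They therefore avoid its three windows and lie in the correct segments. As $2(G_j+m_j)\le\delta_j$, the ranges $(\theta_j-G_j-m_j,\theta_j+G_j+m_j]$ are disjoint for different $j$.

Condition on the observations in all windows. This fixes $\Lambda$ and the positions of the pools. The pool entries are then independent and have the laws of their segments, whatever their positions. Consequently $\Lambda$, $Y$ and the contents of the resampling pools are mutually independent. The coordinates of $\Lambda$ are independent as well.

\emph{Disjoint copies.} For $b=1,\dots,B$, let $\Lambda_j^{(b)}$ be the maximiser of the walk \eqref{eq:walk} built from the triples with $(b-1)m_j<i\le bm_j$. Given $Y$, the vectors $\Lambda^{(1)},\dots,\Lambda^{(B)}$ are i.i.d.\ copies of $\Lambda$. Given the data, they all have the same law, because the permutations are uniform. Put $\bar F_y(x)=\p(\Psi(y,\Lambda)\le x)$. Lemma~\ref{lem:copies}, applied conditionally on $Y$, gives
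\[
\E\sup_x\big|\p^*(\Psi(Y,\Lambda^{(1)})\le x)-\bar F_Y(x)\big|\le\sqrt{\pi/(2B)}.
\]

\emph{Removing the truncation.} We have $L_j^\circ=\Lambda_j^{(1)}$ unless $|L_j^\circ|>m_j$. Unconditionally, the $L_j^\circ$ are independent and $L_j^\circ$ has the law of $\Lambda_j(h_j)$. Lemma~\ref{lem:walk}(a) gives $\p(|\Lambda_j(h_j)|>m_j\text{ for some }j)\le p$. The variable $\Lambda_j(h_j)$ depends only on the observations in $(\theta_{j-1},\theta_{j+1}]$, so these variables are independent along odd $j$, and also along even $j$. Hence $\p(L^\circ\ne\Lambda^{(1)})\le2p$. It follows that
\[
T=\sup_x\big|\p^*(\Psi(Y,L^\circ)\le x)-\bar F_Y(x)\big|\quad\text{satisfies}\quad\E T\le\sqrt{\pi/(2B)}+2p.
\]

\emph{Coverage.} The pair $(Y,Q^\circ)$ is independent of $\Lambda$. Therefore
\begin{align*}
\p(\Psi(Y,\Lambda)\le Q^\circ)&=\E\bar F_Y(Q^\circ)\ge1-\alpha-\E T,\\
\p(\Psi(Y,\Lambda)<Q^\circ)&=\E\bar F_Y(Q^\circ-)\le1-\alpha+\E T.
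\end{align*}
Returning to the actual procedure costs at most $p$, and $\sup_{x,y}|\bar F_y(x)-F_y(x)|\le p$. This proves \eqref{eq:permdist} and \eqref{eq:permcov}.

Under the asymptotic assumptions, for every fixed $B\ge1/(6\eta)$ the spacing condition holds and $p\to0$. Letting $B_n\to\infty$ slowly enough gives $e\to0$. \qed

\subsection{Proof of Theorem~\ref{thm:dep}}

By \eqref{eq:Xi} and Lemma~\ref{lem:walk}, condition \eqref{eq:loc} holds, and $\max_j|\check d_j/d_j-1|\pto0$. The observations entering $L_j^\dagger$ lie in $(\wh\theta_j+2h_j,\wh\theta_j+13h_j]$. With probability tending to one, each of these ranges is inside a single true segment, so that the mean cancels in \eqref{eq:incr}.

Let $L_j^\dagger(a)$ be the version of $L_j^\dagger$ with sign $s_j$ and drift $-a|d_j||\ell|$. If $\ell_i$ maximises $\Gamma(\ell)-a_i|\ell|$ for $i=1,2$ and $a_1<a_2$, then adding the two optimality inequalities gives $|\ell_2|\le|\ell_1|$. (Lu et al., 2017, use the corresponding stochastic ordering for Gaussian walks.) So, with probability tending to one, for all $j$ and all values of $U_j$,
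\[
|L_j^\dagger(1)|\le|L_j^\dagger|\le|L_j^\dagger(1-2\gamma)|.
\]
The bounds on $Q^\dagger$ therefore follow from the following claim. For fixed $a>0$, the conditional law of $\max_jd_j^2|L_j^\dagger(a)|$ approaches, in Kolmogorov distance and in probability, the law of $\max_jd_j^2|L_j|$ in the model with jumps $ad_j$.

Fix a large $B$ and put $m_j=\lfloor h_j/(6B)\rfloor$. Since $|L_j^\dagger(a)|\le4\Xi_j/(a|d_j|)$, condition \eqref{eq:Xi} and Lemma~\ref{lem:walk} allow us to restrict all maximisations to $|\ell|\le m_j$. They also allow us to replace $\wh\theta_j$ by $\theta_j+\Lambda_j(m_j)$.

For $b=1,\dots,B$, let $U_j^{(b)}\in\{1,\dots,h_j\}$ be congruent to $U_j+6bm_j$ modulo $h_j$. Each vector $U^{(b)}$ has the law of $U$, and for each $j$ these shifts are at least $6m_j$ apart. Condition on $U$. Consider the three windows of each change, together with the blocks of radius $2m_j$ about the points
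\[
\theta_j+7h_j+U_j^{(b)}+4ih_j,\qquad i\in\{-1,0,1\},\quad b\le B.
\]
For large $B$, by \eqref{eq:band}, each of the $3B+3$ intervals belonging to $j$ is followed by a gap of at least $m_j$. For a $\beta$-mixing sequence, the joint law of separated blocks differs in total variation from the product of their laws by at most the sum of the mixing coefficients of the gaps (Yu, 1994). Here this sum is at most $(3B+3)\sum_j\beta(m_j)\to0$.

Under the product law, condition further on the windows, which fixes the $\Lambda_j(m_j)$. The stretches of length $2m_j$ used by the $B$ resampled walks lie inside the blocks. By stationarity, they are independent copies of the errors in a window. The $B$ resampled vectors are thus i.i.d., with the product-law distribution of $(\Lambda_j(m_j))_j$ for jumps $ad_j$. This distribution is within $o(1)$ of the actual one.

Under the actual law, the empirical distribution function of the $B$ weighted maxima is therefore at expected uniform distance at most $\sqrt{\pi/(2B)}+o(1)$ from its target. Take conditional expectations given the data, as in Lemma~\ref{lem:copies}, and let $B\to\infty$. This proves the claim.

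Finally, for small $\epsilon$ and with probability tending to one, $(1+\gamma)Q^\dagger/\check d_j^2\ge Q_n(1,1-\alpha-\epsilon)/d_j^2$ for all $j$. This gives the coverage statement. \qed

\end{document}
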